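\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Z}{\mathbf Z}
\newcommand{\an}{\mathrm{an}}

\title{A short proof that the tempered fundamental group determines
the metric graph of a Mumford curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{The problem}

Over an algebraically closed field of characteristic $0$, the profinite
fundamental group of a curve depends only on the genus and the number of
cusps. Over a $p$-adic field, the tempered fundamental group of Y.~Andr\'e
\cite{An} is a finer invariant, because it also records the topology of the
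Berkovich spaces of the finite \'etale coverings. S.~Mochizuki showed that it
determines the graph of the stable reduction \cite{Mo1}. The edges of this
graph have lengths, and E.~Lepage proved that for Mumford curves these are
determined too (\cite[th.~3.4.6, cor.~3.4.7]{Le1}; see also \cite{Le2}):

\medskip
\emph{An isomorphism between the geometric tempered fundamental groups of two
hyperbolic Mumford curves, proper or punctured, induces an isometry between
the graphs of their stable reductions} (Theorem~\ref{main}).
\medskip

Lepage describes $\mu_{p^h}$-torsors by theta functions and currents, and
approximates a homography by theta functions on large affinoids. This gives
the lengths of the cycles in all finite coverings of the graph. An induction
with a long case analysis then gives the lengths of the edges. Punctured
curves require further arguments.

Later work has dealt with resolution of nonsingularities \cite{Le3,MT}, the
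moduli of punctured Tate curves and of curves of genus $0$ \cite{Le3,Ts}, and
the lengths of annuli up to a bounded error \cite{Ga}. To our knowledge,
Lepage's proof has remained the only one of the statement above.

\subsection*{Contents of the paper}

We give a shorter proof, which treats every genus and every number of cusps
at once. It rests on two observations.

\begin{itemize}
\item A neighbourhood of a cycle in a Mumford curve is also an open subset of
a Tate curve. A torsor which splits on its boundary can be moved from either
curve to the other by gluing in a trivial torsor
(Proposition~\ref{surgery}). This replaces the theta functions, the currents
and the approximation estimates.
\item In a suitable tame covering, a path leaving a cycle runs through $N$
copies of one given edge (Proposition~\ref{covering}). Knowing its length up
to a bounded error, for all $N$, gives the length of that edge. This replaces
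both the case analysis and the separate treatment of cusps.
\end{itemize}

The idea of measuring the distance to a cycle by the splitting of
$\mu_{p^h}$-torsors is Lepage's. So are the detection of splitting at a vertex
(Lemma~\ref{transport}(ii)) and the use of the threshold $h+\frac1{p-1}$; we
prove both again. Gluing with a trivial covering already appears in
\cite[prop.~2.1.6 and \S3.3]{Le1}, on discs, annuli and Tate curves. The
completion of a partial covering in Proposition~\ref{covering} is modelled on
Stallings's proof of M.~Hall's theorem \cite{St}. The only anabelian result we
assume is Mochizuki's, which is needed to state the theorem.

\subsection*{Plan}

Section~1 recalls Mochizuki's results and lists what an isomorphism of
tempered groups preserves. Section~2 computes where the torsors of a Tate
curve split. Section~3 proves the theorem.

\section{Preliminaries}

\subsection{Skeleton of a curve}

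Let $K$ be a complete discretely valued field of characteristic $0$ and
residue characteristic $p>0$, with $|p|=p^{-1}$. Let $\overline K$ be the
completion of an algebraic closure. By a \emph{hyperbolic curve} we mean a
smooth connected hyperbolic curve $X$ over $\overline K$ which can be defined
over a finite extension of $K$. Its connected finite \'etale coverings are
again hyperbolic curves. We write $\overline X$ for its smooth
compactification; the points of $\overline X\setminus X$ are the \emph{cusps}.

Let $\G(X)$ be the dual graph of the stable reduction of $\overline X$ marked
by its cusps. A vertex $v$ corresponds to a component, whose normalization we
denote by $X_v$. The \emph{special points} of $X_v$ are the reductions of
cusps and the \emph{branches}, that is, the points above nodes. An edge $e$
corresponds to a node. If the node has local equation $xy=a$, the length of
$e$ is $d(e)=-\log_p|a|$.

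We call $X$ a \emph{Mumford curve} if all the $X_v$ are rational, or
equivalently if the first Betti number of $\G(X)$ is the genus of
$\overline X$. By stability, each $X_v$ then has at least three special points.

We use the following description of the analytic space (\cite[ch.~4]{Be1},
\cite{BPR}). The graph $\G(X)$ embeds in $\overline X^{\an}$, and its
complement is a disjoint union of open discs. Contracting each disc to its
boundary point gives a deformation retraction
$\tau:\overline X^{\an}\to\G(X)$. The complement of the vertices in $X^{\an}$
is a disjoint union of open discs, punctured discs and annuli. The lengths
$d(e)$ are induced by the canonical path metric of an analytic curve, and open
immersions preserve the lengths of paths.

A finite \'etale covering of degree $n$ is \emph{split} at a point $x$ if $x$
has $n$ preimages, or equivalently if all its preimages have completed residue
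field $\mathcal H(x)$. The covering is then trivial on a neighbourhood of $x$
\cite[th.~3.4.1]{Be2}.

\subsection{Mochizuki's results}

Write $\Pi(X)$ for the tempered fundamental group of $X$. Let $\Pi'(X)$ be the
quotient classifying the coverings which become topological on a finite Galois
covering of degree prime to $p$. This quotient is the tempered fundamental
group of the graph of groups of the stable reduction \cite[ex.~3.10]{Mo1}.
The group $D_v$ of a vertex is the prime-to-$p$ fundamental group of $X_v$
minus its special points. Since this curve is hyperbolic, no open subgroup of
$D_v$ is abelian. The group $I_e$ of an edge is the inertia group at either
branch, isomorphic to $\prod_{l\ne p}\Z_l$.

We call a finite covering of $X$ \emph{tame} if it corresponds to a
$\Pi'(X)$-set. Such coverings can be built by gluing (\cite{Sa},
\cite[ex.~3.10]{Mo1}). Suppose given:
\begin{itemize}
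\item for each vertex $v$, a finite covering of $X_v$, possibly disconnected,
\'etale outside the special points and with monodromy group of order prime
to~$p$;
\item for each node, a bijection between the fibres over its two branches
which preserves ramification indices.
\end{itemize}
Then the curve glued from these data is the stable reduction of a tame
covering of $X$, possibly disconnected. In any tame covering, each edge $e'$
lies over an edge $e$ with some ramification index $r$. One has $d(e')=d(e)/r$,
and $I_{e'}$ maps onto the subgroup of index $r$ in a conjugate of $I_e$.

\begin{thm}[{Mochizuki \cite[th.~3.7, cor.~3.11]{Mo1}}]\label{mochizuki}\leavevmode
\begin{enumerate}[(i)]
\item The maximal compact subgroups of $\Pi'(X)$ are the conjugates of the
$D_v$. The nontrivial intersections of two distinct maximal compact subgroups
are the conjugates of the $I_e$. Vertices and edges correspond bijectively to
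these conjugacy classes. A nontrivial compact subgroup lies in at most two
maximal ones.
\item An isomorphism of topological groups $\phi:\Pi(X_1)\to\Pi(X_2)$ induces
an isomorphism $\Pi'(X_1)\to\Pi'(X_2)$, and through (i) an isomorphism of
graphs $\G(X_1)\to\G(X_2)$. It also induces a bijection between the cusps.
\end{enumerate}
\end{thm}

For $K$ not finite over $\mathbf Q_p$, see \cite[rem.~2.11.1]{Mo2}.

\subsection{Corresponding coverings}

Let $X_1,X_2$ be hyperbolic curves and $\phi:\Pi(X_1)\to\Pi(X_2)$ an
isomorphism. It matches each connected finite \'etale covering $Y_1\to X_1$
with a covering $Y_2\to X_2$ of the same degree, and restricts to an
isomorphism $\Pi(Y_1)\to\Pi(Y_2)$. Using Theorem~\ref{mochizuki} we identify
$\G(X_1)$ with $\G(X_2)$, and $\G(Y_1)$ with $\G(Y_2)$. Each of these graphs
then carries two metrics, $d_1$ and $d_2$. The isomorphism $\phi$ also matches
$\mu_n$-torsors, viewed as continuous homomorphisms to $\mu_n(\overline K)$.

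\begin{lem}\label{transport}\leavevmode
\begin{enumerate}[(i)]
\item If $X_1$ is a Mumford curve, so is $X_2$.
\item The $\mu_n$-torsors on $\overline X_1$ correspond to those on
$\overline X_2$, and corresponding torsors are split at the same vertices.
\item Suppose that $Y_1\to X_1$ is tame, and that the edge $e'$ lies over $e$
with index $r$. Then $d_i(e')=d_i(e)/r$ for both $i=1$ and $i=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The graph and the number $s$ of cusps are preserved. So is the genus $g$,
because $\operatorname{Hom}(\Pi(X_i),\Z/2\Z)$ has dimension $2g+\max(s-1,0)$.

(ii) A torsor is a disjoint union of copies of a connected covering
$f:Y\to X$, so it suffices to consider such coverings. The map $f$ is
unramified at the cusps if and only if $Y$ has $\deg f$ times as many cusps as
$X$. This condition is preserved.

Let $\rho:\Pi'(Y)\to\Pi'(X)$ be induced by the inclusion
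$\Pi(Y)\subset\Pi(X)$; it is compatible with $\phi$. For $x\in X^{\an}$, let
$D_x\subset\Pi'(X)$ be the image of the absolute Galois group of
$\mathcal H(x)$, defined up to conjugation. At a vertex this is the group
already considered. At any other point it is abelian, because connected Galois
coverings of degree prime to $p$ of a disc, a punctured disc or an annulus are
cyclic \cite[\S6.3]{Be2}, and topological coverings are split everywhere. For
$y\in Y^{\an}$, the extension $\mathcal H(y)/\mathcal H(f(y))$ is finite, so
$\rho(D_y)$ is open in a conjugate of $D_{f(y)}$.

Let $v$ be a vertex of $\G(X)$. We claim that $f(y)=v$ if and only if $y$ is a
vertex and $\rho(D_y)$ is a nonabelian subgroup of a conjugate of $D_v$. If
$f(y)=v$, then $\rho(D_y)$ is open in a conjugate of $D_v$, hence nonabelian.
So $D_y$ is nonabelian and $y$ is a vertex. Conversely, if the condition holds,
$D_{f(y)}$ is nonabelian, so $f(y)$ is a vertex. Distinct maximal compact
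subgroups have abelian intersection, so this vertex is $v$.

By the claim, $\phi$ induces a bijection between the fibres of $Y_1^{\an}$ and
$Y_2^{\an}$ over $v$. As the degrees agree, splitting at $v$ is preserved.

(iii) The covering $Y_2\to X_2$ is tame by Theorem~\ref{mochizuki}(ii). By
Theorem~\ref{mochizuki}(i), $\rho(I_{e'})$ lies in exactly one conjugate of an
edge group. It therefore determines $e$ and $r$, which are thus the same for
the two coverings.
\end{proof}

\section{The case of a Tate curve}

For an integer $h\ge1$, put
\[R_h=h+\frac1{p-1}.\]
Let $E^{\an}=\Gm^{\an}/q^{\Z}$ be a Tate curve over $\overline K$. It contains
a unique circle, whose complement is a disjoint union of open discs. For a
point $x$ of type~$2$, let $\delta(x)$ be its distance to this circle.

\begin{lem}\label{tate}
Let $n=p^h$. Every $\mu_n$-torsor on $E$ is split at all points $x$ of
type~$2$ with $\delta(x)>R_h$. There is a $\mu_n$-torsor on $E$ which is split
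at no other point of type~$2$.
\end{lem}

\begin{proof}
Write $\eta(a,r)$ for the Berkovich point of the closed disc with centre $a$
and radius $r$. The point $x$ lifts to
$\tilde x=\eta(a,|a|p^{-\delta(x)})\in\Gm^{\an}$ for some $a\in\overline K^*$.
We first show that $\kappa:\Gm\to\Gm$, $t\mapsto t^n$, is split at $\tilde x$
if and only if $\delta(x)>R_h$.

After rescaling we may take $a=1$. For $0<s\le1$, the map $\kappa$ sends
$\eta(1,s)$ to $\eta(1,r(s))$, where
\[r(s)=|t^n-1|_{\eta(1,s)}=\prod_{\zeta\in\mu_n}\max(s,|1-\zeta|).\]
The function $r$ is an increasing bijection of $(0,1]$. The fibre over
$\eta(1,r(s))$ is the orbit $\{\eta(\zeta,s)\}_{\zeta\in\mu_n}$. It has $n$
elements exactly when $s<s_0:=\min_{\zeta\ne1}|1-\zeta|=p^{-1/(p-1)}$. Since
\[r(s_0)=s_0\prod_{\zeta\ne1}|1-\zeta|=s_0|n|=p^{-R_h},\]
the assertion on $\kappa$ follows.

Every $\mu_n$-torsor on $E$ becomes trivial after pullback by $[n]:E\to E$,
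and $\kappa$ lifts $[n]$. If $\delta(x)>R_h$, then $x$ therefore has a
preimage under $[n]$ with residue field $\mathcal H(x)$. So the torsor has an
$\mathcal H(x)$-point over $x$, and is split at $x$.

For the second statement, choose $q'$ with $q'^n=q$. The map
$\Gm^{\an}/q'^{\Z}\to\Gm^{\an}/q^{\Z}$, $t\mapsto t^n$, is a $\mu_n$-torsor
whose pullback to $\Gm^{\an}$ is $\kappa$.
\end{proof}

\section{The case of a Mumford curve}

\subsection{Reminder on uniformization}

Let $Y$ be a Mumford curve of genus at least $1$. The universal topological
covering of $\overline Y^{\an}$ is an open subset $\Omega$ of
$\mathbf P^{1,\an}$, on which $\pi_1(\G(Y))$ acts by homographies. Each
$\gamma\ne1$ in this group is of the form $z\mapsto qz$, $0<|q|<1$, in a
suitable coordinate (\cite{Mu}, \cite[\S4.4]{Be1}). Its fixed points $0$ and
$\infty$ lie outside $\Omega$. Hence $\Omega/\gamma^{\Z}$ is an open subset of
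the Tate curve $\Gm^{\an}/q^{\Z}$.

\subsection{Splitting of torsors near a cycle}

\begin{dfn}
A \emph{tube} in a metric graph is a connected subgraph $B$ with exactly one
cycle $C$. Its \emph{boundary} $\partial B$ is the set of vertices of $B$
which meet an edge not in $B$. The \emph{stem} of a vertex $w$ of $B$ is the
shortest path in $B$ from $w$ to $C$. It does not depend on the metric. We
write $\delta(w)$ for its length.
\end{dfn}

\begin{prop}\label{surgery}
Let $Y$ be a Mumford curve, and let $B\subset\G(Y)$ be a tube with
$\delta>R_h$ on $\partial B$. For a vertex $w$ of $B$, the following are
equivalent:
\begin{enumerate}[(a)]
\item $\delta(w)>R_h$;
\item every $\mu_{p^h}$-torsor on $\overline Y$ which is split on $\partial B$
is split at $w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be an open neighbourhood of $B$ in $\G(Y)$ which retracts by
deformation onto $B$, and put $W=\tau^{-1}(O)$. The topological fundamental
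group of $W$ is generated by the class $\gamma\neq1$ of $C$. So the inclusion
$W\to\overline Y^{\an}$ lifts to an open immersion $W\to\Omega/\gamma^{\Z}$.
We may thus regard $W$ as an open subset both of $\overline Y^{\an}$ and of a
Tate curve $E^{\an}$. The cycle $C$ is then the circle of $E^{\an}$, so the two
meanings of $\delta$ agree on the vertices of $B$. By Lemma~\ref{tate}, (a) is
equivalent to (b) with $E$ in place of $\overline Y$.

It remains to move torsors between the two curves. Put
$A=\tau^{-1}(B)$, a compact subset of $W$. Every point of
$A\setminus\partial B$ is interior to $A$. Indeed, such a point either lies in
an open disc contracted by $\tau$, or is interior to $B$ in $\G(Y)$.

Let $S$ be one of $\overline Y^{\an}$ and $E^{\an}$, and let $S'$ be the other.
Let $T$ be a torsor on $S$ which is split on the finite set $\partial B$. It
is trivial on some open neighbourhood $U\subset W$ of $\partial B$. The open
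sets $A\cup U$ and $S'\setminus A$ cover $S'$, and their intersection lies in
$U$. We can therefore glue $T|_{A\cup U}$ to the trivial torsor on
$S'\setminus A$. The result is a torsor on $S'$, algebraic by GAGA, which is
split at the same points of $B$ as $T$. So (b) holds for $\overline Y$ if and
only if it holds for $E$.
\end{proof}

\subsection{Recovering the metric graph}

\begin{thm}[Lepage]\label{main}
Let $X_1$ and $X_2$ be hyperbolic Mumford curves, proper or not, and let
$\phi:\Pi(X_1)\to\Pi(X_2)$ be an isomorphism of topological groups. Then the
induced isomorphism $\G(X_1)\to\G(X_2)$ preserves the length of every edge.
\end{thm}

Proposition~\ref{surgery} shows that the tempered group decides whether a stem
is longer than $R_h$. If an edge had two different lengths, a stem made of
many copies of it would have its two lengths on opposite sides of some $R_h$.
Such stems are supplied by the next statement, which is proved in
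\S\ref{combinatorial}.

\begin{prop}\label{covering}
Let $X$ be a Mumford curve, $e$ an edge of $\G(X)$, and $N,k\ge1$ integers.
There are a connected tame covering $Y\to X$ and a tube $B\subset\G(Y)$ such
that:
\begin{enumerate}[(i)]
\item $Y$ is a Mumford curve, and its edges have ramification index $1$ or
$p+1$;
\item the stem of some vertex $w$ of $B$ consists of $N$ edges, all lying over
$e$ with index $1$;
\item the stem of every vertex of $\partial B$ has at least $k$ edges.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that an edge $e$ has two different lengths, say $d_1(e)<d_2(e)$.
Choose $N$ with $N(d_2(e)-d_1(e))>2$. Since $R_1\le2$ and $R_{h+1}=R_h+1$,
there is $h\ge1$ with
\[Nd_1(e)\le R_h<Nd_2(e).\]
Let $\varepsilon$ be the least length of an edge of $\G(X_1)$ or $\G(X_2)$,
and choose $k$ with $k\varepsilon/(p+1)>R_h$.

Proposition~\ref{covering}, applied to $X_1$, gives $Y_1$, $B$ and $w$. Let
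$Y_2\to X_2$ correspond to $Y_1$. It is a Mumford curve by
Lemma~\ref{transport}(i). Write $\delta_i$ for the length of stems in the
metric $d_i$. By Lemma~\ref{transport}(iii), for $i=1,2$,
\[\delta_i(w)=Nd_i(e),\qquad
\delta_i\ge\frac{k\varepsilon}{p+1}>R_h\quad\text{on }\partial B.\]
So Proposition~\ref{surgery} applies to both curves. Its condition (b) fails
for $\overline Y_1$ and holds for $\overline Y_2$. This contradicts
Lemma~\ref{transport}(ii) for $Y_1$ and $Y_2$.
\end{proof}

\subsection{A combinatorial construction}\label{combinatorial}

\begin{proof}[Proof of Proposition~\ref{covering}]
Put $m=p+1$; this integer is prime to $p$ and at least $3$. Arrange the
special points of each $X_v\simeq\mathbf P^1$ in a cyclic order, and write
$b^+$ and $b^-$ for the successor and predecessor of $b$. Let $P_b\to X_v$ be
the cyclic covering of degree $m$ which is totally ramified at $b$ and $b^+$
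and \'etale elsewhere. It is a rational curve.

A \emph{piece} is a copy of some $P_b$ or of some $X_v$. An \emph{end} of a
piece is a point lying over a branch. Two ends may be joined if they lie over
the two branches of one node and have the same ramification index. Each end is
joined at most once, and is \emph{free} until then. The pieces will be the
vertices of $\G(Y)$, and the joins its edges.

\emph{The cycle and the stem.} Let $b$ and $c$ be the branches of $e$. Each
$X_v$ has at least three special points, so $P_{b^+}$ is unramified over $b$,
and has $m\ge3$ ends there. The same holds for $P_{c^+}$ over $c$. Take pieces
$w_{-1},w_0,\dots,w_N$ which are alternately copies of $P_{b^+}$ and
$P_{c^+}$. Using these unramified ends, join $w_{-1}$ to $w_0$ twice, and join
$w_{j-1}$ to $w_j$ once for $1\le j\le N$. The double join is the cycle $C$,
and $w=w_N$ has the stem required in (ii).

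\emph{The tube.} Join a new piece to every free end, using a separate piece
for each. This is possible: if the opposite branch is $b'\in X_v$, use $X_v$
when the end has index $1$, and $P_{b'}$ when it has index $m$. Perform this
operation $k$ times, and call the resulting graph $B$. Its only cycle is $C$.
Only the pieces added in the last round can have free ends, and their stems
have at least $k$ edges. So (iii) will hold however the remaining ends are
joined.

\emph{Completion.} Add unjoined pieces until every $P_b$ occurs the same number
$M$ of times. Then add copies of the $X_v$ until the total degree over every
$X_v$ is the same number $D$. Over any branch $b$ there are now $2M$ ends of
index $m$, on the copies of $P_b$ and $P_{b^-}$, and $D-2Mm$ ends of index
$1$. Each existing join uses one end over each branch of a node, both of the
same index. So the two branches of each node carry equally many free ends of
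each index, and we join these in pairs arbitrarily.

The monodromy group over each $X_v$ is a subgroup of a power of $\Z/m\Z$, so
its order is prime to $p$. The glued curve is therefore the stable reduction
of a tame covering of $X$. Let $Y$ be the connected component whose graph
contains $B$. All the pieces are rational and all the indices are $1$ or $m$,
which gives (i).
\end{proof}

\end{document}
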